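\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage[unicode,colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Roots}{\mathcal R}

\title{Fuchsian groups with the same homology cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

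\begin{document}

\begin{abstract}
We show that a noncyclic torsion-free Fuchsian group $H$, finitely generated or not, is determined by its commutator subgroup. It is also determined by $[H,H]H^k$ for each $k\ge2$, apart from one exceptional configuration with $k=3$ in rank two. Thus a Riemann surface with nonabelian fundamental group can be recovered from its homology cover and, with that exception, from any one of its mod $k$ homology covers. We also prove commutator rigidity for finitely generated torsion-free nonelementary Kleinian groups of the second kind. This settles three problems of Hidalgo.
\end{abstract}
\maketitle

\section{Introduction}

In 1986, B.~Maskit~\cite{Maskit} proved a counterpart of Torelli's theorem: a closed Riemann surface of genus at least two is determined by its maximal abelian cover. In terms of groups, two cocompact torsion-free Fuchsian groups with the same commutator subgroup coincide. Hidalgo~\cite{Hid93,Hid03} extended this to all surfaces of finite type, that is, with finitely generated fundamental group.

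The corresponding question for subgroups of a free group goes back to Auslander and Lyndon~\cite{AL}, who treated normal subgroups. Tursunbaev~\cite{Tur} has recently shown that any subgroup of a free group is determined by its commutator subgroup when the latter is nontrivial, and has thereby solved Shpilrain's Problem~F15 from~\cite{KMS}. For two Fuchsian groups, his theorem applies when the group they generate is free. In general that group may have torsion or be cocompact.

In what follows, $k=0$ or $k\ge2$, and we write
\[
\Z_k=\Z/k\Z,\qquad H'=[H,H],\qquad \Phi_k(H)=H'H^k,
\]
where $H^k$ is generated by the $k$-th powers. Thus $\Phi_0(H)=H'$. The \emph{$k$-homology cover} of a Riemann surface $S=\HH^2/H$ is $\HH^2/\Phi_k(H)$. Its deck group is $H_1(S;\Z_k)$. Hidalgo has raised the following three problems.
\begin{enumerate}
\item Is an infinitely generated torsion-free Fuchsian group determined by its commutator subgroup? Even commensurability of two such groups with the same commutator subgroup was unknown~\cite[\S2]{HidEx}.
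\item Is a surface determined by its $k$-homology cover for a single $k\ge2$? See~\cite[Questions Q1--Q3]{HidFermat} and~\cite[\S\S1--2]{HidEx}. For closed surfaces of genus $g$, uniqueness of the deck group was known when $k$ is a power of a prime $p>84(g-1)$, and when $k=2$ and the surface is hyperelliptic. For certain other primes it was known up to conjugacy~\cite{HidFermat}.
\item Finitely generated torsion-free nonelementary function groups are determined by their commutator subgroups~\cite{Hid03}. Does this hold for Kleinian groups whose domain of discontinuity has no invariant component?
\end{enumerate}

Our main theorem answers the first two.

\begin{theorem}\label{thm:main}
Let $k=0$ or $k\ge2$, and let $H,K\le\PSL_2(\R)$ be noncyclic torsion-free discrete groups of arbitrary rank such that
\[
\Phi_k(H)=\Phi_k(K).
\]
Then either $H=K$, or $k=3$ and $H,K$ are the two torsion-free normal subgroups of index $3$ in a Fuchsian group isomorphic to $\Z_3*\Z_3$.
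\end{theorem}

The second alternative does occur (Lemma~\ref{lem:exception}). For example, the Fermat cubic with its nine flexes removed is the $3$-homology cover both of the thrice-punctured sphere and of the once-punctured hexagonal torus.

\begin{corollary}[Torelli theorem for homology covers]\label{cor:torelli}
Let $S_1,S_2$ be Riemann surfaces with nonabelian fundamental groups. If $k=3$, exclude the case where one of them is a sphere with three holes and the other is a torus with one hole. Then every conformal isomorphism between their $k$-homology covers is a lift of a conformal isomorphism $S_1\to S_2$.
\end{corollary}

\begin{proof}[Deduction from Theorem~\ref{thm:main}]
Write $S_1=\HH^2/H$ and $S_2=\HH^2/K$. The isomorphism lifts to an element $g\in\PSL_2(\R)$ with $\Phi_k(gHg^{-1})=\Phi_k(K)$. Lemma~\ref{lem:exception} excludes the second alternative of the theorem, so $gHg^{-1}=K$.
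\end{proof}

In particular, for all $g,k\ge2$ the $k$-homology cover defines an injective map of moduli spaces
\[
\mathcal M_g\longrightarrow\mathcal M_{1+k^{2g}(g-1)}.
\]
The third problem also has a positive answer.

\begin{theorem}\label{thm:kleinian}
Let $H,K\le\PSL_2(\CC)$ be finitely generated, torsion-free, nonelementary discrete groups with nonempty domains of discontinuity. If $H'=K'$, then $H=K$.
\end{theorem}

The condition on the domains of discontinuity is needed. If a hyperbolic $3$-manifold fibers over the circle with homologically trivial monodromy, then its fundamental group has the same commutator subgroup as the fiber group.

Section~\ref{sec:classical} proves Theorem~\ref{thm:kleinian}. Sections~\ref{sec:finite} and~\ref{sec:minimal} treat finite covers by methods of finite group theory. The remaining sections treat surfaces of infinite type. There we follow the plan of~\cite{Tur}: first study centralizers, then intersections, and then show that there are only finitely many candidates for $K$. The chains in Schreier graphs used in~\cite{Tur} are not available here, and we work instead with separating curves and the intersection form.

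\section{Classical results and the Kleinian case}\label{sec:classical}

\begin{lemma}\label{lem:normalizer}
Let $H\le\PSL_2(\CC)$ be discrete, torsion-free and nonelementary, and let $1\ne D\triangleleft H$. Then the normalizer $E$ of $D$ in $\PSL_2(\CC)$ is discrete. If $H$ is finitely generated and has nonempty domain of discontinuity $\Omega$, then $[E:H]<\infty$.
\end{lemma}

\begin{proof}
The group $D$ is nonelementary, so it contains two loxodromic elements without a common fixed point. As $D$ is discrete, an element of $E$ sufficiently close to $1$ commutes with both, and is therefore trivial. The groups $D$, $H$ and $E$ have the same limit set. Hence $\Omega/H\to\Omega/E$ is a branched cover of degree $[E:H]$. This degree is finite because $\Omega/H$ has finite hyperbolic area~\cite{Ahlfors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kleinian}]
As in~\cite{Maskit}, we consider $E=\langle H,K\rangle$. Put $D=H'=K'$. By Lemma~\ref{lem:normalizer}, $E$ is discrete, and $H$ and $K$ have finite index in it. The group $Z=(H\cap K)/D$ is central in $E/D$ and has some finite index $j$. The transfer $E/D\to Z$ restricts to $z\mapsto z^j$ on $Z$. Therefore
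\begin{equation}\label{eq:betti}
b_1(E)\ge\rank Z=b_1(H).
\end{equation}

By the orbifold form of Scott's compact core theorem~\cite{FM}, $E$ acts cocompactly on a simply connected three-dimensional submanifold $X\subset\HH^3$. After filling any boundary spheres with balls, we may assume that $X$ is contractible. The quotient spaces $M=X/H$ and $O=X/E$ are compact orientable $3$-manifolds with nonempty boundary, and have the rational homology of $H$ and $E$. In particular, $b_2(M)\ge b_2(O)$ by transfer. Also $\chi(M)<0$, since otherwise $\partial M$ would consist of tori and the nonelementary group $H$ would be a lattice.

Let $m=[E:H]$. The map $\partial M\to\partial O$ is a branched cover of degree $m$, so
\[
\chi(M)=\tfrac12\chi(\partial M)\le\tfrac m2\chi(\partial O)=m\chi(O).
\]
If $m>1$, then $\chi(M)<\chi(O)$, and
\[
b_1(H)=1+b_2(M)-\chi(M)>1+b_2(O)-\chi(O)=b_1(E),
\]
contrary to~\eqref{eq:betti}. Thus $H=E$, and likewise $K=E$.
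\end{proof}

Now let $S$ be a Riemann surface of finite type with nonabelian fundamental group. Put $L=H_1(S;\Z)$ and $r=\rank L$. Set $\varepsilon=2$ if $S$ is closed and $\varepsilon=1$ otherwise, so that $-\chi(S)=r-\varepsilon\ge\varepsilon$. The next statement is well known; for closed surfaces compare~\cite{Gilman}.

\begin{proposition}\label{prop:prime}
Let $\lambda$ be a conformal automorphism of $S$ of prime order $p$ with $f$ fixed points, and let $c=b_1(S/\langle\lambda\rangle)$. Then
\begin{equation}\label{eq:RH}
r-\varepsilon=p(c-\varepsilon)+(p-1)f.
\end{equation}
Let $R$ be the integral group ring of $\langle\lambda\rangle$, and let $\lambda$ act on $\Z[\zeta_p]$ as a primitive $p$-th root of unity.
\begin{itemize}
\item[(a)] If $f>0$, then $f\ge\varepsilon$ and $L\cong R^{c}\oplus\Z[\zeta_p]^{f-\varepsilon}$.
\item[(b)] If $f=0$, then $c\ge2\varepsilon$ and $L\cong R^{c-\varepsilon}\oplus\Z^{\varepsilon}$.
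\end{itemize}
\end{proposition}

\begin{proof}
Equation~\eqref{eq:RH} is the Riemann--Hurwitz formula, and it gives the inequality in (b). If $S$ is open, the lifts of $\lambda$ to $\HH^2$ generate a free product of $c$ infinite cyclic groups and $f$ groups of order $p$. The infinite factors can be chosen inside $\pi_1(S)$, with one exception when $f=0$. The Reidemeister--Schreier method then gives the stated modules.

Let $S$ be closed. Then $f\ne1$, since the local monodromies sum to zero. If $f\ge2$, deleting one fixed point reduces us to the open case without changing $L$ or $c$. If $f=0$, the cover is dual to a nonseparating simple closed curve. Then $S$ is a torus with $p$ identical pieces attached, which $\lambda$ permutes cyclically.
\end{proof}

It follows that a finite group of conformal automorphisms of $S$ acts faithfully on $L$. By Minkowski's lemma, it also acts faithfully on $L/nL$ for every $n\ge3$.

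We now fix notation for the proof of Theorem~\ref{thm:main}. Put $D=\Phi_k(H)$ and $Y=\HH^2/D$. By Lemma~\ref{lem:normalizer}, the group $\Aut(Y)=\Norm_{\PSL_2(\R)}(D)/D$ acts properly discontinuously on $Y$. Define
\[
\Roots=\{\Gamma/D:\ \Gamma\le\PSL_2(\R)\text{ is torsion-free and }\Phi_k(\Gamma)=D\}.
\]
This is a conjugation-invariant family of abelian subgroups of $\Aut(Y)$, each acting freely. For $A\in\Roots$ put $S_A=Y/A$. We identify
\[
A=H_1(S_A;\Z_k)
\]
by assigning to $a\in A$ the class of the projection of any path from a point $y$ to $ay$. In particular, closed curves in $Y$ project to the zero class. The normalizer of $A$ acts on $S_A$, and its action on $H_1(S_A;\Z_k)$ is conjugation on $A$.

If some $S_A$ has finite type, then $\Aut(Y)$ is finitely generated and virtually abelian by Lemma~\ref{lem:normalizer}, so all members of $\Roots$ are finitely generated. Thus the surfaces $S_A$ are either all of finite type or all of infinite type.

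\section{Finite covers and the exceptional pair}\label{sec:finite}

In this section and the next, $k\ge2$ and the surfaces $S_A$ have finite type. Then $\Aut(Y)$ is finite. Since $-\chi(Y)=k^r(r-\varepsilon)$, the rank $r=b_1(S_A)$ and the index $m=[\Aut(Y):A]$ do not depend on $A\in\Roots$. An orientable hyperbolic $2$-orbifold has Euler characteristic at most $-1/42$, and at most $-1/6$ if it is noncompact. Hence
\begin{equation}\label{eq:hurwitz}
m\le42(r-2)\quad\text{if }\varepsilon=2,
\qquad
m\le6(r-1)\quad\text{if }\varepsilon=1.
\end{equation}

\begin{lemma}\label{lem:ends}
Let $A,B\in\Roots$. If $S_A$ is planar and $S_B$ has at least two ends, then $A=B$.
\end{lemma}

\begin{proof}
On a surface with at least two ends, a loop around an end has order $k$ in homology mod $k$. So the stabilizers in $A$ and in $B$ of an end of $Y$ both have order $k$. They coincide, because the stabilizer of that end in $\Aut(Y)$ is cyclic. As $S_A$ is planar, these stabilizers generate $A$. Thus $A\le B$, and the two groups have the same order.
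\end{proof}

\begin{lemma}[The exceptional pair]\label{lem:exception}
Theorem~\ref{thm:main} holds for $(k,r)=(3,2)$. The two groups in its second alternative satisfy $\Phi_3(H)=\Phi_3(K)$. They uniformize a sphere with three holes and a torus with one hole.
\end{lemma}

\begin{proof}
Let $(k,r)=(3,2)$. Each $S_A$ has one of the two stated topological types, and by Lemma~\ref{lem:ends} at most one of them is planar. Suppose that $S_A$ and $S_B$ are one-holed tori. Adding a point at each of the nine ends of $Y$ gives a torus on which $A$ and $B$ act freely. For an $\Aut(Y)$-invariant flat structure they act by translations. A group of translations preserving a set of nine points has order at most $9$, so $A=B$.

Consequently, if $H\ne K$, then $\Roots$ has exactly two members $A,B$. Their quotient surfaces have different types, so both are normal in $\Aut(Y)$. The index $[AB:A]$ divides $9$, so it equals $3$ by~\eqref{eq:hurwitz}. Thus $\langle H,K\rangle$ is a free product of copies of $\Z$ and $\Z_3$ with Euler characteristic $-1/3$. The only such product is $\Z_3*\Z_3$.

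Conversely, let $E=\Z_3*\Z_3$ and let $H$ be either torsion-free normal subgroup of index $3$. Then $E/\Phi_3(H)\cong(\Z[\zeta_3]/3)\rtimes\Z_3$. This group has order $27$, and it has exponent $3$ because $1+\zeta_3+\zeta_3^2=0$. The two-generator Burnside group $E/E^3$ also has order $27$. Hence $\Phi_3(H)=E^3$ for both choices of $H$.
\end{proof}

\section{The finite-type case}\label{sec:minimal}

\begin{proposition}\label{prop:finite}
If $(k,r)\ne(3,2)$, then $\Roots$ has only one member.
\end{proposition}

Suppose otherwise, and let $G\le\Aut(Y)$ be a minimal subgroup containing two members of $\Roots$. Any two distinct members contained in $G$ generate $G$. If one of them is not normal in $G$, call it $A$ and let $B$ be any other $G$-conjugate of $A$. If all are normal, let $A,B$ be any two of them. Put
\[
Z=A\cap B,\qquad d=[A:Z],
\]
so that $1<d\le m$. The group $Z$ is central in $G$. In the nonnormal case, any two distinct conjugates of $A$ meet exactly in the central subgroup $A\cap Z(G)=Z$. In both cases, therefore,
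\begin{equation}\label{eq:TI}
g\in G,\quad a\in A\setminus Z,\quad gag^{-1}\in A
\quad\Longrightarrow\quad g\in\Norm_G(A),
\end{equation}
and the same is true for $B$.

\begin{lemma}\label{lem:nonormalizer}
We have $\Norm_B(A)=Z$.
\end{lemma}

\begin{proof}
Suppose that a prime $p$ divides $[\Norm_B(A):Z]$. Let $P$ and $Q$ be the Sylow $p$-subgroups of $\Norm_A(B)/Z$ and $\Norm_B(A)/Z$. Interchanging $A$ and $B$ if necessary, we may assume that
\[
|P|\le|Q|=p^t,\qquad t\ge1.
\]
Regard $Q$ as a group of automorphisms of $S=S_A$, and put $L=H_1(S;\Z)$. Let $\kappa$ be the largest power of $p$ dividing $k$. The Sylow $p$-subgroup of $A$ is $A_p=L/\kappa L$. Let $V$ be its image in $A/Z$. The inclusion $[\Norm_A(B),\Norm_B(A)]\le Z$ and property~\eqref{eq:TI} for $B$ give
\begin{equation}\label{eq:fixed}
\ker(\lambda-1\colon V\to V)=P,\qquad |V/(\lambda-1)V|=|P|\le p^t
\qquad(1\ne\lambda\in Q).
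\end{equation}

\emph{Step 1: every $\lambda\in Q$ of order $p$ has a fixed point on $S$.}
Let $b\in B$ represent $\lambda$, and let $\Gamma_0\le\Gamma$ be the Fuchsian groups lying over $A\le A\langle b\rangle$. If $\lambda$ acts freely, then $\Gamma$ is torsion-free, so $\Gamma/\Gamma'$ is free abelian. The map $\Gamma\to\Gamma/\Gamma_0\cong\Z_p$ then lifts to a homomorphism $\varphi\colon\Gamma\to\Z$. We have $\varphi(\Gamma_0)\subseteq p\Z$ and so $\varphi(D)\subseteq pk\Z$. But a lift $\tilde b$ of $b$ satisfies $\tilde b^k\in D$ and $p\nmid\varphi(\tilde b)$, a contradiction. (Compare the nonsplitting results in~\cite{HidEx}.)

\emph{Step 2: $Q$ is elementary abelian.}
Suppose that $\mu\in Q$ has order $p^2$. Then $p^2\mid k$. By~\eqref{eq:fixed}, the subgroup
\[
(\mu^p-1)V=(1+\mu+\dots+\mu^{p-1})(\mu-1)V
\]
of $(\mu-1)V$ is the whole of $(\mu-1)V$. The operator $1+\mu+\dots+\mu^{p-1}$ is nilpotent on the $p$-group $V$, so $(\mu-1)V=0$. As $Z$ is central, we obtain $(\mu-1)^2L\subseteq p^2L$. Let $\zeta$ be an eigenvalue of $\mu$ of order $p^2$. Then $(\zeta-1)/p$ is a nonzero algebraic integer all of whose conjugates have modulus less than $1$, which is impossible.

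\emph{Step 3: for $1\ne\lambda\in Q$, the number $c_\lambda=b_1(S/\langle\lambda\rangle)$ is at most $t-1$.}
Represent $\lambda$ by a $p$-element $b\in B$. By Step~1, some $e\in Ab$ fixes a point of $Y$. Any such $e$ satisfies $e^p=1$, because $A$ acts freely. By Sylow's theorem, $e$ is conjugate in $A\langle b\rangle$ to an element $ab$ with $a\in A_p$. Moreover,
\begin{equation}\label{eq:elliptic}
a\text{ has nonzero image in }V/(\lambda-1)V.
\end{equation}
Indeed, otherwise $ab$ would be conjugate under $A_p$ to an element of $Zb\subseteq B$, and $B$ acts freely.

Let $\nu=1+\lambda+\dots+\lambda^{p-1}$, and consider the endomorphism $\psi=(\kappa/p)\nu$ of $A_p$. It kills $(\lambda-1)A_p$. It also kills $A_p\cap Z$, on which $\nu$ is multiplication by $p$. Thus $\psi$ factors through $V/(\lambda-1)V$. The relation $(ab)^p=1$ says that $\nu(a)=b^{-p}$. Since $b^\kappa=1$, the map $\psi$ kills $a$ as well. By Proposition~\ref{prop:prime}(a), the image of $\psi$ has order $p^{c_\lambda}$. Now~\eqref{eq:fixed} and~\eqref{eq:elliptic} give $p^{c_\lambda+1}\le p^t$.

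\emph{Step 4: $S/Q$ is simply connected, and $|Q|=p$ or $|Q|=4$.}
Put $c_0=b_1(S/Q)$ and $u=p^{t-1}$. The map $S/\langle\lambda\rangle\to S/Q$ is a regular branched cover of degree $u$. Point stabilizers in $Q$ are cyclic. So, by Steps~1 and~2, each of the $p(u-1)/(p-1)$ subgroups of order $p$ other than $\langle\lambda\rangle$ gives a different branch point of this cover. The Riemann--Hurwitz formula yields $c_\lambda-\varepsilon\ge u(c_0-\varepsilon)+u(u-1)$. By Step~3,
\[
uc_0+(u-1)(u-\varepsilon)\le t-1.
\]
Both terms on the left are nonnegative and $u\ge t$, so $c_0=0$. If $u\ge3$, then $u-1\ge t$ and the inequality fails. Hence $u\le2$.

\emph{Step 5: the case $|Q|=4$.}
As $c_0=0$, the rank $r$ is the sum of the three numbers $c_\lambda$, so $r\le3$. Thus $S$ is open and $S/Q$ is a topological disc. If $S\to S/Q$ has $s$ branch points, then $r=2s-3$, and $s\ge3$ by Step~1. So $r=s=3$, and the local monodromies are the three involutions of $Q$. Their product is trivial, so $S$ has four ends and is planar. The surface $S_B$ has at least two ends because $r$ is odd. This contradicts Lemma~\ref{lem:ends}.

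\emph{Step 6: the case $Q=\langle\lambda\rangle$ of order $p$.}
Here $c_\lambda=0$, so $L\cong\Z[\zeta_p]^j$ for some $j\ge1$. Suppose first that $\kappa>2$. Then $\lambda-1$ is nonzero and nilpotent on $\Z[\zeta_p]/\kappa$, so $(\lambda-1)A_p/(\lambda-1)^2A_p$ has order at least $p^j$. Since $\lambda-1$ kills $Z$, this group is a quotient of $V/(\lambda-1)V$. By~\eqref{eq:fixed}, $j=1$. Hence $r=p-1$, $p\ge3$, and
\[
m\ge d\ge|(\lambda-1)A|=k^{p-1}/p.
\]
For $p\ge5$ the right side is at least $p^{p-2}$, which contradicts~\eqref{eq:hurwitz}. For $p=3$ we get $r=2$ and $k^2\le18$. This is the excluded case $(k,r)=(3,2)$.

Suppose finally that $\kappa=2$. Then $\lambda=-1$ acts trivially on $V$, and $|V|=2$ by~\eqref{eq:fixed} and~\eqref{eq:elliptic}. Factoring $A\langle b\rangle$ by $Z$ and by the odd part of $A$ gives a four-group. By~\eqref{eq:elliptic}, all nontrivial elements of $A\langle b\rangle$ with a fixed point have the same image in this four-group. But these elements generate $A\langle b\rangle$, since $Y/A\langle b\rangle=S/Q$ is simply connected. This is again a contradiction.
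\end{proof}

The lemma shows that $A$ is not normal in $G$. Since $B$ was an arbitrary other conjugate of $A$, the lemma applies to every ordered pair of distinct conjugates. Put
\[
N=\Norm_G(A),\qquad \Lambda=N/A\le\Aut(S_A),\qquad L=H_1(S_A;\Z).
\]
The group $A/Z$ acts freely on the set of the other conjugates of $A$, so
\begin{equation}\label{eq:count}
m\ge[G:N]\,|\Lambda|\ge(d+1)|\Lambda|.
\end{equation}
We next apply two standard tools for trivial-intersection subgroups: transfer, and the dihedral group generated by two involutions.

\begin{lemma}\label{lem:lambda}
\begin{itemize}
\item[(a)] If a prime $p$ divides $d$, then $\Lambda$ has no quotient of order $p$.
\item[(b)] $\Lambda$ fixes no nonzero element of $L$. In particular, $\Lambda\ne1$.
\item[(c)] If $d$ is even, then $\Lambda$ is transitive on the involutions of $A/Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p\mid d$, and let $\varphi\colon N\to\Z_p$ be a homomorphism. We claim that its corestriction satisfies
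\begin{equation}\label{eq:cor}
(\cores_N^G\varphi)|_N=\varphi.
\end{equation}
By the double coset formula~\cite[Ch.~III, \S9]{Brown}, the difference of the two sides is a sum of terms $\cores_{N_g}^N\varphi_g$ with $g\notin N$. Here $N_g=N\cap gNg^{-1}$ and $\varphi_g(x)=\varphi(g^{-1}xg)$. Lemma~\ref{lem:nonormalizer} gives $A\cap N_g=Z$. The homomorphism $\varphi_g-\varphi$ on $N_g$ vanishes on the central subgroup $Z$, so it factors through $N_g/Z\cong AN_g/A$. Thus $\varphi_g$ extends to $AN_g$. Its corestriction to $AN_g$ is $[AN_g:N_g]=d$ times this extension, and so is zero. This proves~\eqref{eq:cor}.

(a) Suppose that $\varphi$ vanishes on $A$. By~\eqref{eq:cor}, so does $\cores_N^G\varphi$. The conjugates of $A$ generate $G$, so $\cores_N^G\varphi=0$, and therefore $\varphi=0$.

(b) Let $\widetilde N\le\widetilde G$ be the Fuchsian groups lying over $N\le G$. Corestriction from $H^1(\widetilde N;\Z)$ to $H^1(\widetilde G;\Z)$ is injective. Otherwise its kernel would contain a surjection $\widetilde N\to\Z$, whose reduction mod $p$ factors through $N$ and contradicts~\eqref{eq:cor}. Hence $b_1(Y/N)\le b_1(Y/G)$. For the underlying surfaces we obtain
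\[
\chi(Y/G)\le\chi(Y/N)\le[G:N]\,\chi(Y/G),
\]
so $\chi(Y/G)\ge0$. If $\chi(Y/G)=0$, then $Y/N\to Y/G$ is an unbranched cover of a torus or an annulus, and is therefore regular. Then $N$ is normal and contains all conjugates of $A$, although $N\ne G$. So $\chi(Y/G)>0$, and $b_1(Y/N)=b_1(Y/G)=0$. As $Y/N=S_A/\Lambda$, this proves (b).

(c) Work in $G/Z$, and take involutions $a\in A/Z$ and $b\in B/Z$. Suppose that $ab$ has even order, and let $z$ be the involution in $\langle ab\rangle$. The element $az$ is conjugate to $a$ or to $b$, so it lies in a conjugate of $A/Z$. It commutes with $a$, so it normalizes $A/Z$ by~\eqref{eq:TI}. By Lemma~\ref{lem:nonormalizer}, it lies in $A/Z$. Thus $z\in A/Z$, and in the same way $z\in B/Z$, which is impossible. Therefore $ab$ has odd order and $a$ is conjugate to $b$. So any two involutions of $A/Z$ are conjugate under $G$. By~\eqref{eq:TI}, they are conjugate under $N$.
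\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Suppose first that an odd prime $p$ divides $d$. Let $W$ be the space of $\Lambda$-fixed vectors in $L/pL$. It contains the image of $Z$, so
\[
d\ge p^{\,r-\dim W}.
\]
If $p\nmid|\Lambda|$, then $W=0$ by Lemma~\ref{lem:lambda}(b). Then~\eqref{eq:count} gives $m>2\cdot3^r$, contrary to~\eqref{eq:hurwitz}. So $\Lambda$ has an element $\lambda$ of order $p$, and $|\Lambda|\ge2p$ by Lemma~\ref{lem:lambda}(a). In the notation of Proposition~\ref{prop:prime}, the fixed space of $\lambda$ in $L/pL$ has dimension $c+f-\varepsilon$ if $f>0$, and $c$ if $f=0$. In both cases that proposition shows the dimension to be at most $r/2$. Thus
\[
\dim W\le r/2,\qquad m\ge2p\,(p^{\,r-\dim W}+1).
\]
Comparison with~\eqref{eq:hurwitz} leaves only
\[
\varepsilon=2,\qquad p=3,\qquad r\in\{4,6\},\qquad\dim W=r/2.
\]
Here $f>0$ because $3\nmid r-2$. The equality $r=2(c+f-\varepsilon)$ then forces $c=0$. So $L\cong\Z[\zeta_3]^{r/2}$, and $W$ is both the kernel and the image of $\lambda-1$ on $L/3L$. It follows that $W$ is its own annihilator for the intersection form. Hence $\Lambda$ acts trivially on $W$ and on $(L/3L)/W\cong W^*$. Since it acts faithfully on $L/3L$, it is a $3$-group. This contradicts Lemma~\ref{lem:lambda}(a).

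It remains to treat the case where $d$ is a power of $2$. By Lemma~\ref{lem:lambda}(a) and (b), $\Lambda$ has an element $\lambda$ of odd prime order $p$. Let $\rho=r-c$ be the rank of $\lambda-1$ on $L$. By~\eqref{eq:RH},
\[
\rho=(p-1)(c-\varepsilon+f)=\frac{p-1}{p}\,(r-\varepsilon+f).
\]
So $\rho$ is positive and even, and $r-\varepsilon\le3\rho/2$. As $p$ is odd, $\lambda-1$ also has rank $\rho$ on $L/2L$, and it induces a surjection $A/Z\to\Z_2^{\rho}$. Therefore $d\ge2^\rho$, and $A/Z$ has at least $2^\rho-1$ involutions. Lemma~\ref{lem:lambda}(c), together with~\eqref{eq:count} and~\eqref{eq:hurwitz}, gives
\[
4^\rho-1\le m\le63\rho.
\]
This forces $\rho=2$, and then $p=3$ and $r-\varepsilon+f=3$.

If $\varepsilon=2$, then $r=4$ and $f=1$, contrary to Proposition~\ref{prop:prime}(a). If $\varepsilon=1$, then $15\le m\le6(r-1)$ gives $r=4$ and $m\le18$. Now~\eqref{eq:count} shows that $\Lambda=\langle\lambda\rangle$. But $\lambda$ fixes a sublattice of rank $r-\rho=2$, contrary to Lemma~\ref{lem:lambda}(b).
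\end{proof}

Theorem~\ref{thm:kleinian}, Lemma~\ref{lem:exception} and Proposition~\ref{prop:finite} together prove Theorem~\ref{thm:main} for finitely generated groups and all $k$.

\section{Loops on surfaces of infinite type}

From now until the end of the proof of Theorem~\ref{thm:main}, the surfaces $S_A$ have infinite type, and $k=0$ is allowed. Each $A\in\Roots$ is then a free $\Z_k$-module of infinite rank. All surfaces carry their complete hyperbolic metrics.

Call a compact connected subsurface $\Sigma\subset S_A$ \emph{canonical} if each component of its complement is unbounded and has exactly one boundary circle. Canonical subsurfaces exhaust $S_A$; see~\cite[Ch.~I]{AS}. For such $\Sigma$, the group $H_1(\Sigma;\Z)$ embeds in $H_1(S_A;\Z)$ as a direct summand.

\begin{lemma}[On centralizers]\label{lem:centralizer}
Let $A\in\Roots$, let $X\le A$ be nontrivial and finitely generated, and let $C$ be the centralizer of $X$ in $\Aut(Y)$. Suppose that $[C:A]=\infty$. Then:
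\begin{itemize}
\item[(a)] $X$ is cyclic;
\item[(b)] if $k=0$, every subgroup of $C$ isomorphic to $\Z^2$ meets $A$ nontrivially.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $y\in Y$ with trivial stabilizer in $\Aut(Y)$. For $g\in C$, let $y_g\in S_A$ be the image of $gy$. Then $y_g=y_h$ if and only if $Ag=Ah$. A ball of radius $s$ in $S_A$ contains at most $\beta(s)$ of these points, where $\beta(s)<\infty$ is the number of points of the orbit $Cy$ within distance $2s$ of $y$. In particular, the points $y_g$ form an unbounded set.

Let $x_1,\dots,x_n$ be nontrivial generators of $X$. Choose paths $\gamma_i$ from $y$ to $x_iy$, and let $\ell$ bound their lengths. For $g\in C$, the path $g\gamma_i$ joins $gy$ to $x_igy$. It therefore projects to a loop $\gamma_{i,g}$ at $y_g$ of length at most $\ell$ and of homology class $x_i$.

(a) Take a canonical subsurface $\Sigma$ containing all the loops $\gamma_{i,1}$, and choose $g$ with $y_g$ at distance greater than $\ell$ from $\Sigma$. All the loops $\gamma_{i,g}$ lie in one component $U$ of $S_A\setminus\Sigma$. So each class $x_i$ is represented on both sides of the circle $\partial U$. By the Mayer--Vietoris sequence, it is a multiple of $[\partial U]$. Hence $X$ is cyclic.

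(b) Since $[\partial U]\ne0$, both sides of $\partial U$ are unbounded. Join points tending to infinity on the two sides by shortest geodesics. These all cross $\partial U$, so a subsequence converges to an isometrically embedded line $\tau\colon\R\to S_A$. Its two ends lie on different sides of $\partial U$, because a shortest geodesic can meet $\partial U$ only during a time interval of length at most the diameter of $\partial U$. Thus the intersection number of $\tau$ with $\partial U$ is $\pm1$, and its intersection number with $x_1$ is nonzero.

It follows that every loop $\gamma_{1,g}$ meets $\tau$, so all the points $y_g$ lie within distance $\ell$ of $\tau$. Those within distance $s$ of $y_1$ are covered by $O(s)$ balls of radius $\ell+1$, so there are $O(s)$ of them. Now suppose that $\langle g,h\rangle\cong\Z^2$ is a subgroup of $C$ meeting $A$ trivially. The elements $g^ih^j$ with $1\le i,j\le s$ give $s^2$ distinct points within distance $O(s)$ of $y_1$. This is impossible for large $s$.
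\end{proof}

\section{Intersections of deck groups}

\begin{lemma}\label{lem:intersection}
If $A,B\in\Roots$ are distinct, then $A\cap B$ is cyclic of order dividing $k$ when $k\ge2$, and is trivial when $k=0$.
\end{lemma}

\begin{proof}
Write $A=H/D$ and $B=K/D$, and put $E=\langle H,K\rangle$. The group $E/D$ centralizes $A\cap B$. Suppose that $A\cap B$ has a finitely generated noncyclic subgroup. By Lemma~\ref{lem:centralizer}(a), $H$ and $K$ then have finite index in $E$.

We reduce to finite rank by means of free factors, as is done in~\cite{Tur2}. The Fuchsian group $E$ is not finitely generated, so it is a free product of countably many cyclic groups~\cite{MH}. Let $E_j$ be the product of the first $j$ factors. The group $H\cap E_j$ has finite index in $E_j$, so it is finitely generated. By the Kurosh subgroup theorem it is a free factor of $H$, and in particular a retract. The same holds for $K$. Therefore
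\[
\Phi_k(H\cap E_j)=D\cap E_j=\Phi_k(K\cap E_j).
\]
The free factors $H\cap E_j$ exhaust $H$, so their ranks exceed $2$ for large $j$. The finitely generated case of Theorem~\ref{thm:main} gives $H\cap E_j=K\cap E_j$ for those $j$. Hence $H=K$, a contradiction.

Thus $A\cap B$ is a locally cyclic subgroup of a free $\Z_k$-module, and so it is cyclic. This proves the lemma for $k\ge2$. If $k=0$, then $B$ contains a copy of $\Z^2$ that meets $A$ trivially and centralizes $A\cap B$. Lemma~\ref{lem:centralizer}(b) then shows that $A\cap B=1$.
\end{proof}

\section{Finiteness of the family of deck groups}

\begin{lemma}\label{lem:avoidance}
Let $A\in\Roots$, and let $X\le A$ be a finite subgroup. There is a finite set $T\subset\Aut(Y)\setminus X$ that meets every member of $\Roots$.
\end{lemma}

\begin{proof}
Take a canonical subsurface of $S_A$ with first Betti number at least $4|X|$. It deformation retracts onto an embedded wedge of circles. Select $|X|$ quadruples of these circles, using no circle twice. They span subgroups of $A$ isomorphic to $\Z_k^4$ with trivial pairwise intersections. One of these subgroups, say $A_0$, meets $X$ trivially.

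Consider a component of the preimage in $Y$ of the corresponding four circles. It is the Cayley graph of $A_0$, with doubled edges if $k=2$. Its stabilizer in $A$ is $A_0$, so it is disjoint from its translates by nontrivial elements of $X$. It contains the graph $\Theta$ of the four-dimensional cube, on the vertex set $\{0,1\}^4$. This graph has $16$ vertices, $32$ edges and no triangles, so it is not planar. Put
\[
T=\{g\in\Aut(Y):\ g\ne1,\ g\Theta\cap\Theta\ne\varnothing\}.
\]
This set is finite and disjoint from $X$.

Suppose that $B\in\Roots$ misses $T$. Then a small regular neighborhood of $\Theta$ embeds in $S_B$ under the covering map. The neighborhood has positive genus, so it contains two closed curves crossing exactly once. Their images have intersection number $\pm1$. However, both images are zero in $H_1(S_B;\Z_k)$, because the curves are closed in $Y$. This is a contradiction.
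\end{proof}

\begin{lemma}\label{lem:finitefamily}
The family $\Roots$ is finite.
\end{lemma}

\begin{proof}
Suppose that $\Roots$ is infinite, and consider the subgroups of $\Aut(Y)$ that lie in infinitely many of its members. The trivial group is one of them, and their orders are bounded by Lemma~\ref{lem:intersection}. Choose a maximal one, $X$, and let $T$ be given by Lemma~\ref{lem:avoidance}. Among the infinitely many members containing $X$, infinitely many contain the same element $g\in T$. Then $\langle X,g\rangle$ contradicts the maximality of $X$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only surfaces of infinite type remain. Suppose that $A=H/D$ and $B=K/D$ are distinct. The group $Z=A\cap B$ is finite by Lemma~\ref{lem:intersection}. By Lemma~\ref{lem:finitefamily}, the subgroups
\[
A_1=\Norm_A(B),\qquad B_1=\Norm_B(A)
\]
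have finite index in $A$ and $B$. They satisfy $[A_1,B_1]\le Z$.

Choose a finitely generated noncyclic subgroup $X\le A_1$, and let $C$ be its centralizer in $\Aut(Y)$. The $B_1$-conjugates of an element $x\in X$ lie in the finite set $xZ$. Hence $C\cap B$ has finite index in $B$, and is infinite. Its intersection with $A$ is finite, so $[C:A]=\infty$. This contradicts Lemma~\ref{lem:centralizer}(a).
\end{proof}

The normality statement of Problem~F15 now holds for Fuchsian groups and every $k$, with no exception.

\begin{corollary}[Automorphisms]\label{cor:normalizer}
For a noncyclic torsion-free Fuchsian group $H$, the groups $H$ and $\Phi_k(H)$ have the same normalizer in $\PSL_2(\R)$. Equivalently, the $k$-homology cover $Y$ of $S=\HH^2/H$ fits into an exact sequence
\[
1\longrightarrow H_1(S;\Z_k)\longrightarrow\Aut(Y)\longrightarrow\Aut(S)\longrightarrow1.
\]
\end{corollary}

\begin{proof}
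Automorphisms of $S$ lift because $\Phi_k(H)$ is characteristic in $H$. Automorphisms of $Y$ descend by Corollary~\ref{cor:torelli} with $S_1=S_2=S$.
\end{proof}

Finally, for closed surfaces the cover also determines $k$. This rules out a possibility raised in~\cite[\S1]{HidFermat}. The proof uses the quadratic form of Minkowski's lemma~\cite{SZ}, which also underlies Step~2 in Lemma~\ref{lem:nonormalizer}.

\begin{corollary}[Different exponents]
Let $H,K$ be cocompact torsion-free Fuchsian groups, and let $k,l\ge2$. If $\Phi_k(H)=\Phi_l(K)$, then $k=l$ and $H=K$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and symmetry, it suffices to exclude $k>l$. Let $A\cong\Z_k^r$ and $B\cong\Z_l^s$ be the two deck groups of the common cover $Y$. Computing $\chi(Y)$ gives
\begin{equation}\label{eq:levels}
k^r(r-2)=l^s(s-2).
\end{equation}
So $s>r$, and there is an element $b\in B\setminus A$. Both groups are normal in $\Aut(Y)$ by Corollary~\ref{cor:normalizer}, whence $[A,B]\le A\cap B$. Thus $b$ induces an automorphism $\lambda\ne1$ of finite order of $L=H_1(Y/A;\Z)$ with $(\lambda-1)^2L\subseteq kL$. For an eigenvalue $\zeta\ne1$, the number $(\zeta-1)^2/k$ is a nonzero algebraic integer whose conjugates have modulus at most $4/k$. Hence $k\le4$.

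If $k$ and $l$ are coprime, then $A\cap B=1$. In that case $\lambda$ is trivial modulo $k\ge3$, contrary to Minkowski's lemma. So $(k,l)=(4,2)$. The right side of~\eqref{eq:levels} is then too large for $s\ge2r$ and too small for $s\le2r-2$. Since $s$ is even, no case remains.
\end{proof}

\end{document}
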